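# A ceiling on the extragalactic share of gamma rays and neutrinos from annihilating dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether galactic or extragalactic annihilation dominates the sky away from the galactic plane has so far been decided one substructure model at a time. We bound the ratio of the two signals uniformly over the mass function, minimum mass, concentrations and boost factor of the substructure. The bound assumes that the Milky Way accreted a representative sample of clumps, and that tides remove at most a fixed luminosity per unit clump mass. We derive the second property for arbitrary decreasing density profiles in three standard tidal prescriptions, and obtain a version of it from published $N$-body fits. The resulting ceiling is sharp under these hypotheses. For a benchmark Milky Way, the extragalactic energy flux is at most 6.9 times the galactic one at the poles, and at most 4.1 times over the whole sky. The $N$-body calibration gives 9.4 and 5.9. Extragalactic dominance at the poles is confined to a finite window of cosmic clumping. For any annihilation spectrum, the benchmark galaxy dominates the all-sky neutrino flux above 88% of the dark matter mass, and the prompt photon flux above about 10 TeV.

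## I. Introduction

If dark matter is a thermal relic, the reactions that fixed its abundance continue wherever it is dense. The gamma rays and neutrinos they produce reach us from our own halo and from all other structure along the line of sight. The first component has the rest-frame spectrum and varies across the sky, while the second is redshifted and nearly isotropic. Inferring a particle mass or annihilation channel from a diffuse signal requires knowing how the two are mixed.

Allahverdi, Campbell and Dutta [1] found them comparable out of the galactic plane for smooth halos. They noted that substructure might raise the luminosity of a Milky Way sized halo a hundredfold, while raising the galactic intensity at the Sun by only a factor of a few. They left open which component dominates.

Later work has treated specific substructure models. The Fermi-LAT collaboration modeled both components and assigned a factor of about 20 uncertainty to the cosmological one [2]. A subsequent estimate was five times lower [3]. Prompt cusps raise the signal by at least an order of magnitude [4]. With tides and stellar encounters included [5], they give an extragalactic energy flux about twice the galactic one [6]. A recent hierarchical calculation finds a Milky Way cusp boost about four times smaller than that of Ref. [4] [7]. Very dense microhalos make annihilation resemble decay [8, 9]. To our knowledge, no bound on the ratio covering all such populations has been given.

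We obtain one from the following observation. Luminosity per unit mass is itself a density. A clump population is therefore either too dilute to compete with the smooth galactic halo, or dense enough to survive in the outer galaxy. It is well known that tides spare dense material [10] and act through a ratio of densities [11], and Refs. [4, 6] use the mass-weighted density as we do. The new elements are a profile-independent inequality for the luminosity lost, and the optimal bound on the signal ratio that follows from it.

Section II defines the substructure models and derives the loss inequality. Section III obtains the ceiling and evaluates it for gamma rays. Section IV treats neutrinos, and Sec. V discusses the results. The integrals are collected in the Appendix.

## II. Substructure Models

### A. Clump populations

We consider s-wave annihilation and set the speed of light to one. A clump of mass $M$ annihilates at a rate proportional to its luminosity $L=\int\rho^2\,dV=\int\rho\,dM$. The cosmic luminosity per unit mass is

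$$
X(z)=\frac{\langle\rho^2\rangle(z)}{\rho_0(1+z)^3},
$$

where $\rho_0$ is the present mean dark matter density. Let $X$ be its largest value over the contributing redshifts. We place no restriction on $X$, and make three hypotheses.

**H1 (fair sample).** On every class of galactic orbits, each unit of accreted mass arrived with clumps of total luminosity at least $\eta X$ and total mass at most $f$. Nested clumps are counted separately in $f$.

**H2 (independent positions).** Clumps are Poisson distributed, so their emission adds to the square of the mean halo density $\rho_G$. Intensities are averages over clump positions. Positive correlations would only increase the galactic signal.

**H3 (linear erosion).** A clump accreted with $(L,M)$ now has luminosity

$$
L'\ge sL-\Lambda M. \tag{1}
$$

Here $0<s\le1$ is a constant. The finite density $\Lambda$ may depend arbitrarily on the orbit and encounter history, but not on the clump.

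The usual choice in H1 is $\eta=1$ [4, 6, 9], since small clumps form long before the galaxy. Prompt cusps have $f\sim0.01$ [6], while $f=1$ allows all the matter to be in clumps. We now establish H3 in two settings.

### B. Tidal erosion of an arbitrary profile

Take a spherical clump whose mean enclosed density $\bar\rho$ does not increase outward. Label each shell by its enclosed mass $\mu$, and let $V$ be the enclosed volume. Then

$$
q\equiv\rho/\bar\rho\in[0,1],\qquad \frac{d\ln\bar\rho}{d\ln V}=-(1-q).
$$

For each prescription below we show that the final density of every shell satisfies $\rho'\ge\rho-\Lambda$, with $\rho'=0$ for lost shells. Integration over $\mu$ then gives Eq. (1) with $s=1$.

*Truncation.* Shells with $\bar\rho<\rho_t$ are removed. They have $\rho\le\bar\rho<\rho_t$, so $\Lambda=\rho_t$.

*Impulsive heating.* In the first-order shell model [12], a shell gains specific energy $Qr^2$ and settles at the radius $r'$ given by $G\mu/2r-G\mu/2r'=Qr^2$. Thus

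$$
r'=\frac{r}{1-u},\qquad u=\frac{\rho_Q}{\bar\rho},\qquad \rho_Q=\frac{3Q}{2\pi G}.
$$

Shells with $u\ge1$ escape, and these have $\rho\le\rho_Q$. For the others, $du/d\ln V=u(1-q)$ gives

$$
\rho'=\rho\,\frac{(1-u)^4}{1+2u-3uq}.
$$

The arithmetic-geometric mean inequality states that $a^4/b+b+2\ge4a$ for $a,b>0$. Taking $a=1-u$ and $b=1+2u-3uq$, and using $\rho u=q\rho_Q$, we find

$$
\rho-\rho'\le3q(2-q)\rho_Q\le3\rho_Q. \tag{2}
$$

*Adiabatic tide.* Let an outward acceleration $\lambda r$ grow slowly, and treat the particle orbits as circular, as in Ref. [13]. Conservation of angular momentum gives $G\mu r=G\mu r'-\lambda r'^4$. With $y=\lambda r'^3/G\mu$ and $\rho_\lambda=3\lambda/4\pi G$, this reads

$$
r'=\frac{r}{1-y},\qquad y(1-y)^3=\frac{\rho_\lambda}{\bar\rho}.
$$

The stable branch has $y<1/4$. Shells with $\bar\rho\le256\rho_\lambda/27$ are therefore lost, and their $\rho$ is no larger than this value. For the others, differentiation gives

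$$
\rho'=\rho\,\frac{(1-y)^3(1-4y)}{1-y-3yq},
$$

$$
\frac{\rho-\rho'}{\rho_\lambda}=q\left[\frac{(1-y)^{-3}-1}{y}+\frac{3(1-q)}{1-y-3yq}\right].
$$

Both bracketed terms are nondecreasing in $y$. For $y<1/4$ they are at most $148/27$ and $4$, so every shell obeys

$$
\rho-\rho'\le\frac{256}{27}\rho_\lambda. \tag{3}
$$

Because $u$ and $y$ do not decrease outward, shells never cross, and the new $\bar\rho$ again does not increase outward. The three operations can therefore be applied repeatedly in any order, and their values of $\Lambda$ add.

For a flat rotation curve of speed $v_c$, the stretching tide on a circular orbit of radius $r_p$ is $\lambda=2v_c^2/r_p^2$, including the centrifugal term. Asymptotic stripping is governed by the tide at pericenter [11, 14]. Our benchmark applies this tide in all directions, with $r_p$ the pericenter:

$$
s=1,\qquad \Lambda=\frac{512}{27}\rho_p,\qquad \rho_p\equiv\frac{3v_c^2}{4\pi Gr_p^2}. \tag{4}
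$$

### C. Tidal erosion of simulated subhalos

Shell prescriptions neglect the eccentric orbits of particles inside a clump. An independent calibration comes from the fits of Errani and Navarro [14] to simulations of isotropic Navarro-Frenk-White (NFW) subhalos.

Let $\rho_{\rm mx}$ be the initial mean density inside the radius $r_{\rm mx}$ of peak circular speed $V_{\rm mx}$, and set $\theta^2=\rho_p/\rho_{\rm mx}$. For $\theta<2/3$, the asymptotic remnant has $x=r'_{\rm mx}/r_{\rm mx}$ determined by

$$
\frac{V'_{\rm mx}}{V_{\rm mx}}=2^{0.4}x^{0.65}(1+x^2)^{-0.4},\qquad
x\,\frac{V_{\rm mx}}{V'_{\rm mx}}=(1+\theta)^{-2.2}.
$$

The coefficient in $L\propto V_{\rm mx}^4/G^2r_{\rm mx}$ is 1.23 for NFW. It is 0.80 for their most heavily stripped profile, $\rho\propto e^{-r/r_{\rm cut}}/r$. Assigning the smaller value to every remnant gives

$$
L'/L=0.65\,[2x/(1+x^2)]^{1.6},
$$

which decreases with $\theta$. It equals 0.40 at $\theta=0.25$ ($x=0.443$), and 0.228 at $\theta=0.37$ ($x=0.280$).

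Compare this with $0.40(1-\theta^2/0.37^2)$. That function never exceeds 0.40, is below 0.218 for $\theta\ge0.25$, and is negative for $\theta>0.37$. It therefore lies below $L'/L$ everywhere. An NFW clump of concentration at least 10 has $L/M\le1.62\rho_{\rm mx}$, so $\theta^2\le1.62\rho_pM/L$. Equation (1) follows with

$$
s=0.40,\qquad \Lambda=4.8\rho_p. \tag{5}
$$

## III. Gamma-ray Results

For self-conjugate dark matter of mass $m$, the prompt intensities are [1]

$$
I_{\rm G}(E,\psi)=\frac{\sigma v}{8\pi m^2}\frac{dN}{dE}(E)\,J(\psi),
$$

$$
I_{\rm EG}(E)=\frac{\sigma v}{8\pi m^2}\,\rho_0\int\frac{dz}{H(z)}X(z)\frac{dN}{dE}\big((1+z)E\big)e^{-\tau(E,z)}. \tag{6}
$$

Here $\psi$ is the angle from the galactic center, $J=\int\langle\rho^2\rangle\,d\ell$, and $\tau$ is the opacity at observed energy $E$.

Let $\mathcal R$ be the ratio of extragalactic to galactic energy flux. When Eq. (6) is multiplied by $E$ and integrated, the spectrum cancels from the ratio:

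$$
\mathcal R\le\frac{KX}{J},\qquad K\equiv\rho_0\int_0^\infty\frac{dz}{(1+z)^2H(z)}. \tag{7}
$$

Equality holds for constant $X(z)$ and no absorption. For $h=0.674$, $\Omega_m=0.315$ and $\rho_0=1.264\times10^{-6}\ {\rm GeV\,cm^{-3}}$ [15], we have $K=0.527\rho_0/H_0=2.97\ {\rm GeV\,cm^{-3}\,kpc}$.

It remains to bound $J/X$ from below. Divide the galactic column density $\Sigma=\int\rho_G\,d\ell$ into elements $d\Sigma$, labeled by position and orbital history. Summing Eq. (1) over the clumps in an element and using H1, its surviving luminosity per unit mass is at least $\eta sX-f\Lambda$. It is also nonnegative. By H2,

$$
J\ge J_0+\int(\eta sX-f\Lambda)_+\,d\Sigma,\qquad J_0=\int\rho_G^2\,d\ell, \tag{8}
$$

where $(a)_+=\max(a,0)$.

Now select a fraction $\chi\in[0,1]$ of each element. Since $(a)_+\ge\chi a$,

$$
J\ge\eta sX\int\chi\,d\Sigma+\left[J_0-\int\chi f\Lambda\,d\Sigma\right].
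$$

The bracket is nonnegative whenever the smooth halo's emission covers the largest possible tidal loss of the selected matter. Define the greatest column that can be selected in this way,

$$
\Sigma_*=\max\left\{\int\chi\,d\Sigma\ :\ 0\le\chi\le1,\ \int\chi f\Lambda\,d\Sigma\le J_0\right\}. \tag{9}
$$

Then $J\ge\eta sX\Sigma_*$, and $X$ cancels from Eq. (7). This is our main result: **every clump population satisfying H1–H3 obeys**

$$
\boxed{\ \mathcal R\le\frac{K}{\eta s\,\Sigma_*}\ } \tag{10}
$$

The same derivation applies to any region of the sky, with $J_0$ and $d\Sigma$ averaged over it.

No smaller constant is possible under these hypotheses. Equation (9) is a continuous knapsack problem [16], solved by taking the least eroded matter first. If $\int f\Lambda\,d\Sigma>J_0$, choose $\chi=1$ where $f\Lambda<Y$ and $\chi=0$ where $f\Lambda>Y$. Fix $Y$, and the value of $\chi$ at $f\Lambda=Y$, so that the constraint is saturated. Take $\eta sX=Y$, constant $X(z)$ and no absorption. Let all clumps share one value of $L/M$, saturate H1, and retain $L'=(sL-\Lambda M)_+$. Every inequality above is then an equality. If instead $\int f\Lambda\,d\Sigma\le J_0$, then $\Sigma_*=\Sigma$, and the same population approaches the ceiling as $X\to\infty$.

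An elementary population also comes close. With $\eta=s=1$, uniform spheres of density $Y/f$ under plain truncation survive intact on the selected orbits and vanish elsewhere. They give $J=J_0+Y\Sigma_*\le2Y\Sigma_*$, and so reach at least half the ceiling.

To evaluate Eq. (10), we adopt an NFW galaxy with solar radius $R_\odot=8.2$ kpc, local density $0.4\ {\rm GeV\,cm^{-3}}$ and scale radius $r_s=16.4$ kpc. It extends to $13.5r_s$ and has mass $1.15\times10^{12}M_\odot$. Orbits are drawn from the standard isotropic Maxwellian in a logarithmic potential with $v_c=230\ {\rm km\,s^{-1}}$, so plunging orbits are included. Writing $\Lambda=\Lambda_\odot(R_\odot/r_p)^2$, Eqs. (4) and (5) give $\Lambda_\odot\le32$ and $8\ {\rm GeV\,cm^{-3}}$, respectively. The Appendix reduces the calculation to elementary functions, with the results in Table I.

**Table I.** Upper bounds on $\mathcal R$ for $\eta=1$; for other values, divide by $\eta$. Parentheses give the pericenter cut $x$, in units of $r_s$, which verifies each entry through Eqs. (A2) and (A3).

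| Erosion | $s$ | $f\Lambda_\odot$ (GeV cm$^{-3}$) | Any direction | Poles | All sky |
|---|---|---|---|---|---|
| Benchmark, $f=1$ | 1 | 32 | 10.1 (1.52) | 6.9 (1.20) | 4.1 (0.84) |
| $N$-body fits, $f=1$ | 0.4 | 8 | 13.3 (1.01) | 9.4 (0.79) | 5.9 (0.55) |
| Ten times weaker | 1 | 3.2 | 3.7 (0.77) | 2.6 (0.59) | 2.1 (0.50) |
| Ten times stronger | 1 | 320 | 34 (2.90) | 22 (2.31) | 12 (1.66) |

The dependence on the tidal input is weak. For an outer profile $\rho_G\propto r^{-n}$, a pericenter cut at $r_1$ selects a column proportional to $r_1^{1-n}$, with a loss proportional to $f\Lambda_\odot r_1^{-1-n}$. The ceiling therefore scales as $(f\Lambda_\odot)^{(n-1)/(n+1)}$, between a cube root and a square root for $2\le n\le3$.

The benchmark polar bound uses only orbits with pericenters beyond 19 kpc. It holds even if the disk and its stars destroy every clump that comes closer. Entries with smaller cuts require the quoted $\Lambda$ to cover stellar encounters on the selected orbits as well.

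We can also determine when the extragalactic signal may dominate. Take an exact fair sample, $s=1$, constant $X(z)$ and negligible absorption, and suppose that tides never increase a clump's luminosity. Then $J\le J_0+X\Sigma$, and

$$
\frac{KX}{J_0+X\Sigma}\le\mathcal R\le\frac{KX}{J_0+\int(X-f\Lambda)_+\,d\Sigma}. \tag{11}
$$

The two ends are attained by no loss and by maximal loss. By monotone convergence, both tend as $X\to\infty$ to $K/\Sigma$, the known decay-like limit [8, 9]. This limit is 0.58 at the poles.

The upper end exceeds one only if $KX-\int(X-f\Lambda)_+\,d\Sigma>J_0$. The left side is concave in $X$, so this happens on a single interval, which is bounded whenever $\Sigma>K$. For the benchmark poles, the Appendix shows that $\mathcal R>1$ requires

$$
0.37<\frac{X}{\rm GeV\,cm^{-3}}<330. \tag{12}
$$

Stellar encounters would raise the upper end but leave it finite.

In summary, for the benchmark poles:

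- Both weak and very strong clumping leave the galaxy dominant.
- The largest possible ratio occurs at intermediate clumping, $X\approx6\ {\rm GeV\,cm^{-3}}$.
- Once the uneroded clumps would match the smooth halo ($X\Sigma\ge J_0$), the ratio lies between 0.29 and 6.9, however large the boost.

The ceiling also controls the energy dependence. Let $N(E)$ be the yield above energy $E$. Integrating the redshifted spectrum above $E$ gives $N((1+z)E)/(1+z)$. This is at most $N(E)/(1+z)$, and it vanishes for $(1+z)E>m$. Where $\tau$ increases with energy, the ratio of number fluxes above $E$ therefore satisfies

$$
\mathcal R_>(E)\le\frac1{D_*}\int_0^{m/E-1}\frac{e^{-\tau(E,z)}\,dz}{(1+z)H(z)},\qquad D_*\equiv\frac{\eta s\Sigma_*}{\rho_0}. \tag{13}
$$

The galaxy thus outshines the mean extragalactic emission within a light-travel distance $D_*$. For the benchmark with $\eta=1$, $D_*$ exceeds 230 Mpc in every direction, 340 Mpc at the poles, and 570 Mpc for the whole sky.

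The photon attenuation length is about 100 Mpc at 10 TeV [17]. From there up to energies at which galactic absorption matters, the prompt signal is mostly galactic in every direction, for any channel and any boost. Cascade and inverse Compton photons are not included in this statement.

## IV. Neutrino Results

The derivation of Eq. (10) used no property of the annihilation spectrum. Table I therefore applies to the flavor-summed neutrino flux as well. Since neutrino absorption is negligible, Eqs. (11) and (12) apply even at masses for which photons are attenuated. When both messengers propagate freely, the ratio of their energy fluxes equals the ratio of their energy yields. Substructure then cannot spoil the use of neutrinos, proposed in Ref. [1], to separate channels with similar photon spectra.

Setting $\tau=0$ and using $H(z)\ge H_0$ in Eq. (13) gives

$$
\mathcal R_>(E)\le\frac{\ln(m/E)}{H_0D_*}. \tag{14}
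$$

For the benchmark all-sky signal, the right side is at most $7.8\ln(m/E)$. Galactic neutrinos therefore outnumber extragalactic ones above any threshold $E\ge0.88m$. For $E\ge0.95m$ they do so in each direction separately.

This applies directly to the neutrino line studied in Ref. [1], where the energy bins had width $\Delta\log_{10}E=0.04$. In a bin of that width ending at $m$, the all-sky extragalactic flux is at most 0.72 times the galactic line flux. No amount of substructure satisfying the benchmark hypotheses can bury the line under its own redshifted continuum. Its visibility above atmospheric neutrinos still depends on the cross section.

## V. Discussion

The question left open in Ref. [1] can be largely answered without knowing the substructure boost. The two signals cannot be enhanced independently, because clumps bright enough to raise the cosmic emission are dense enough to survive in our outer halo. If the components start out equal at the poles, a hundredfold increase of the extragalactic flux forces at least a fourteenfold increase of the benchmark galactic flux.

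Detailed calculations remain more precise for any one population, and the prompt-cusp ratio of about two [6] lies within our bounds. Equation (10) adds a limit that is unaffected by revisions of the cusp abundance, the minimum halo mass or the small-scale power spectrum. Within our benchmark galaxy, a calculation that exceeds it must violate one of H1–H3.

Equations (10), (11), (13) and (14) follow exactly from their stated hypotheses, while the numerical ceilings also depend on the galaxy model. We have derived H3 within three analytic prescriptions and from fits to simulated NFW subhalos, but not from the full collisionless dynamics.

H1 is a physical assumption, and its effect is displayed through $\eta$. It does not cover the smooth emission of halos too massive to be sampled by the galaxy. If these contribute at most $X_h$ to $X$, one replaces $f\Lambda$ by $f\Lambda+\eta sX_h$ in Eq. (9). A present-day NFW halo of concentration 10 has $L/M\approx0.05\ {\rm GeV\,cm^{-3}}$, and an $X_h$ of this size changes the polar ceiling by about one percent.

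Tightening the ceiling now depends on the mass and orbits of the outer halo, on the tidal response, and on $\eta$ and $f$. It does not require the absolute annihilation luminosity of the smallest halos.

## Appendix: Orbits and line-of-sight integrals

Consider a particle at radius $r$ in the potential $v_c^2\ln r$, with radial and tangential speeds $v_r$ and $v_t$. Conservation of energy and angular momentum shows that $r_p>\xi r$ exactly when

$$
v_t^2>k\left[v_r^2+2v_c^2\ln(1/\xi)\right],\qquad k=\frac{\xi^2}{1-\xi^2}.
$$

For a Maxwellian with one-dimensional variance $v_c^2/2$, integrating over $v_t$ and then $v_r$ gives

$$
P(r_p>\xi r)=\sqrt{1-\xi^2}\;\xi^{2k}\ge1-\xi. \tag{A1}
$$

For the inequality, note that $2\ln(1/\xi)\le1/\xi-\xi$ implies $\ln[P/(1-\xi)]\ge\operatorname{artanh}\xi-\xi\ge0$. Taking $r_p/r$ to be uniform on $[0,1]$ can therefore only overestimate the erosion.

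With this distribution, select the orbits with $r_p>r_1\ge R_\odot$. At radius $r>r_1$ they form a fraction $1-r_1/r$, and their loss per unit total mass is

$$
f\Lambda_\odot R_\odot^2\left(\frac1{r_1r}-\frac1{r^2}\right).
$$

Every line of sight crosses each radius $r>R_\odot$ with $d\ell\ge dr$. We may thus integrate over $dr$, which amounts to selecting only part of the available column.

Write $\rho_G=\rho_s/[(r/r_s)(1+r/r_s)^2]$, with $\rho_s=0.45\ {\rm GeV\,cm^{-3}}$. Put $b=R_\odot/r_s=1/2$, $x=r_1/r_s$ and $J_0=\rho_s^2r_s\,j$. Extending the loss integral to infinity, the constraint in Eq. (9) is met if

$$
\frac1{2x^2}+\frac3x-\left(3+\frac2x\right)\ln\left(1+\frac1x\right)\le\frac{\rho_s\,j}{b^2f\Lambda_\odot}. \tag{A2}
$$

Any such $x\ge b$ gives

$$
\Sigma_*\ge\rho_sr_s\left[(1+2x)\ln\left(1+\frac1x\right)-2-0.0025\right], \tag{A3}
$$

where the last term removes the entire column beyond $13.5r_s$.

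It remains to find $j$, for which the outer boundary is negligible. Its minimum is toward the anticenter:

$$
j=\frac1b-4\ln\left(1+\frac1b\right)+\frac3{1+b}+\frac1{(1+b)^2}+\frac1{3(1+b)^3}=0.1488.
$$

At the poles, substitute $r/r_s=b\cosh t$ and define $I_n=\int_0^\infty(1+b\cosh t)^{-n}dt$. Then $I_1=\operatorname{arccosh}(1/b)/\sqrt{1-b^2}$. Integrating the derivative of $b\sinh t\,(1+b\cosh t)^{1-n}$ gives

$$
(n-1)(1-b^2)I_n=(2n-3)I_{n-1}-(n-2)I_{n-2}-\delta_{n2}.
$$

Hence $I_1,\dots,I_4=1.5207,\ 0.6943,\ 0.3747,\ 0.2156$, and partial fractions give

$$
j=\frac{\pi}{2b}-\sum_{n=1}^4I_n=0.3363.
$$

The sky average of $J_0$ is

$$
\int dr\,\rho_G^2\,\frac{r}{2R_\odot}\ln\left|\frac{r+R_\odot}{r-R_\odot}\right|.
$$

Its kernel is at least $\min(1,r^2/R_\odot^2)$, so

$$
j\ge\frac{1-(1+b)^{-3}}{3b^2}+0.1488=1.087.
$$

As an example, take the benchmark poles and $x=1.20$. The two sides of Eq. (A2) are 0.01859 and 0.01892. Equation (A3) then gives $\Sigma_*\ge0.4307\ {\rm GeV\,cm^{-3}\,kpc}$, and so $\mathcal R\le6.9$.

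For Eq. (12), measure densities in ${\rm GeV\,cm^{-3}}$ and lengths in kpc. At the poles,

$$
J_0=1.117,\qquad \Sigma=\rho_sr_s(I_2-0.0025)=5.105,
$$

$$
\int\frac{\rho_G}{r}\,d\ell\le\rho_s\left(\frac{\pi}{2b}-I_1-I_2\right)=0.417.
$$

The lower end of the window follows from $X>J_0/K$. For the upper end, let $r_X=R_\odot\sqrt{f\Lambda_\odot/X}$. Averaging $(X-f\Lambda)_+$ over uniform $r_p/r$ gives

$$
X(1-r_X/r)_+^2\ge X(1-2r_X/r).
$$

Thus $J/X\ge5.105-0.834\,r_X$, which exceeds $K$ for $X\ge330$ when $f\Lambda_\odot=32$.
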